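\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{remark}
\newtheorem{para}{\bf}[subsection]
\theoremstyle{plain}
\newtheorem{thm}[para]{Theorem}
\newtheorem{lemma}[para]{Lemma}
\newtheorem{prop}[para]{Proposition}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\supp}{supp}

\newcommand{\bbN}{{\mathbb N}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\Qp}{{\mathbb Q}_p}
\newcommand{\frg}{{\mathfrak g}}
\newcommand{\fro}{{\mathfrak o}}
\newcommand{\frp}{{\mathfrak p}}
\newcommand{\fru}{{\mathfrak u}}
\newcommand{\frx}{{\mathfrak x}}
\newcommand{\fry}{{\mathfrak y}}
\newcommand{\frz}{{\mathfrak z}}
\newcommand{\vphi}{\varphi}
\newcommand{\bksl}{\backslash}
\newcommand{\sub}{\subset}

\begin{document}

\title[Irreducibility of locally analytic principal series]
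{A short proof of the irreducibility criterion for locally analytic
principal series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small {\bf Abstract.} Let $G$ be a connected reductive $p$-adic group, $P$ a
parabolic subgroup, and $V$ a finite-dimensional locally analytic
representation of a Levi factor of $P$. Orlik and Strauch proved that
$\Ind_P^G(V)$ is topologically irreducible whenever the Verma module
$U(\frg)\otimes_{U(\frp)}V'$ is simple. We give a short proof, based on Taylor's
formula and a norm estimate in a completed Verma module. It yields a sharper
statement: under the same hypothesis, the closed $\frg$-submodule generated by a
function $f$ consists of all functions supported in the support of $f$.}

\tableofcontents

\section{Introduction}

Parabolic induction supplies the basic infinite-dimensional examples in the
theory of locally analytic representations of Schneider and Teitelbaum
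\cite{ST1}, \cite{ST2}. Whether an induced representation is irreducible can
often be read off from the Lie algebra. This was shown for $\GL_2$ in \cite{ST1}
and \cite{KS}, for split groups over $\Qp$ by Frommer \cite{Fr}, and for all
reductive groups by Orlik and Strauch \cite{OS1}.

\medskip

The proof in \cite{OS1} works with Banach completions of distribution algebras,
one Iwahori orbit at a time. It needs Kohlhaase's theorem \cite{Ko} that these
algebras are finite over the closure of the enveloping algebra. It also needs
some of them to be integral domains, which is derived from $p$-adic Fourier
theory. A second method, which treats simple highest weight modules in general,
was introduced in \cite{OS2} and extended in \cite{OS3} and in the appendix of
\cite{AH}. It uses the same completions together with explicit integrality
computations in highest weight modules, and it excludes some small primes.
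Ardakov and Schmidt \cite{AS} recover some of these results, for trivial
infinitesimal character, from the theory of equivariant $\mathcal D$-modules.
Rigid analytic vectors on a single Iwahori orbit are treated in \cite{LS}. The
preprint \cite{Ly} announces a criterion for more general subgroups; we have
seen only its summary and make no comparison with it.

\medskip

The purpose of this paper is to prove the criterion of \cite{OS1} by elementary
means. Let $G$ be the group of $L$-points of a connected reductive group over a
finite extension $L$ of $\Qp$. Let $P\sub G$ be a parabolic subgroup and $V$ a
finite-dimensional locally analytic representation of a Levi factor, inflated
to $P$. There is no condition on $p$, and the group need not be split.

\medskip

{\bf Main result:} {\it Assume that $U(\frg)\otimes_{U(\frp)}V'$ is a simple
$U(\frg)$-module. Then, for every $f\in\Ind_P^G(V)$, the closure of $U(\frg)f$
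consists of all elements whose support lies in that of $f$. In particular,
$\Ind_P^G(V)$ is topologically irreducible.}

\medskip

The idea is as follows. By Taylor's formula, a distribution on a small disc in
$P\bksl G$ gives an element of a completed Verma module based at the centre of
the disc. This module is simple. The stabilizer of the centre in a Lie lattice
acts on it by operators of norm at most $1$, whereas lattice elements not close
to that stabilizer expand every vector. Hence the modules based at distant
points are not isomorphic. It follows that a closed $\frg$-stable subspace is
stable under multiplication by characteristic functions of compact open sets,
and this reduces the theorem to a single disc.

\medskip

Two ingredients come from earlier work. The comparison of twists of one
completed $\frg$-module is the strategy of \cite[sec.~5]{OS2}. The passage from
simplicity of a Verma module to simplicity of its completion goes back to
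\cite[1.3.12]{Fe} and \cite{Fr}; for the completions used here, which are those
of \cite{AW}, see \cite[Cor.~3.27]{St}. We include a proof. Our contribution is
the observation that only \emph{distant} twists need to be told apart, and that
the estimate of Lemma \ref{estimate} does this. We have not found the
description of the closure of $U(\frg)f$ in the literature.

Besides the basic properties of locally analytic functions and of parabolic
subgroups, the proof quotes the Hahn--Banach theorem, the $p$-adic Weierstrass
approximation theorem, and two standard facts on special maximal compact
subgroups. Distribution algebras appear only in \ref{dual}, to restate the
conclusion in terms of the dual module.

\medskip

{\it Notation.} The coefficient field $K$ is a complete discretely valued
extension of $L$, with $|p|=p^{-1}$. We write $\fro_L$ and $\fro_K$ for the
rings of integers. Enveloping algebras are taken with scalars extended to $K$,
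and $u\mapsto\dot u$ is the anti-automorphism which is $-1$ on the Lie algebra.
A prime on a space denotes the continuous dual. We use the usual multi-index
notation, with $\frx^\alpha=\frx_1^{\alpha_1}\frx_2^{\alpha_2}\cdots$. A power
series is called \emph{convergent} on a closed polydisc if its terms tend to $0$
uniformly there.

\section{Enveloping algebras and locally analytic representations}

\subsection{Completed enveloping algebras}

\begin{para}\label{algebras} {\it The algebras $A_n$.}
Let $\frg$ be a finite-dimensional Lie algebra over $L$. Let $\Lambda\sub\frg$
be an $\fro_L$-lattice with $[\Lambda,\Lambda]\sub\Lambda$ and with basis
$\frx_1,\ldots,\frx_e$. For $n\ge1$ let $U_n\sub U(\frg)$ be the
$\fro_K$-subalgebra generated by $p^n\Lambda$. By the Poincar\'e--Birkhoff--Witt
theorem, the monomials $p^{n|\alpha|}\frx^\alpha$ form an $\fro_K$-basis of
$U_n$. Thus $U_n$ is the unit ball of the norm
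$$\Big\|\sum\nolimits_\alpha c_\alpha\frx^\alpha\Big\|
=\max\nolimits_\alpha|c_\alpha|\,p^{n|\alpha|}\,.$$
Since $[p^n\Lambda,p^n\Lambda]\sub p\cdot p^n\Lambda$, the reduction of $U_n$
modulo the maximal ideal of $\fro_K$ is a commutative polynomial ring. So the
norm is multiplicative. We denote the completion of $U(\frg)$ by $A_n$. An
automorphism of $\frg$ which preserves $\Lambda$ extends to an isometric
automorphism of $A_n$.
\end{para}

The next lemma is a variant of \cite[1.3.12]{Fe}.

\begin{lemma}\label{eigen}
Let $E$ be a $K$-Banach space with orthogonal basis $(b_i)$, and let $T$ be a
continuous operator with $Tb_i=s_ib_i$. Suppose that the $s_i$ lie in a compact
set $\Sigma\sub K$ and that each value occurs only finitely often. Then every
closed $T$-stable subspace $N\ne0$ contains a non-zero finite linear combination
of the $b_i$.
\end{lemma}

\begin{proof}
Take $\sum c_ib_i\in N$ with some $c_k\ne0$. Then $\sum q(s_i)c_ib_i\in N$ for
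every polynomial $q$. Every continuous function $\Sigma\to K$ is a uniform limit
of polynomials \cite{Ka}, so the same holds for continuous $q$. Take for $q$ the
characteristic function of a disc around $s_k$ and let the radius tend to $0$.
The limit is the finite sum $\sum_{s_i=s_k}c_ib_i$.
\end{proof}

\subsection{Induced representations}

\begin{para}\label{induction} {\it Definitions.}
Let $G$ be a locally $L$-analytic group and $P$ a closed Lie subgroup such that
$X=P\bksl G$ is compact. For a finite-dimensional locally analytic
representation $(\rho,V)$ of $P$ over $K$, put
$$W=\Ind_P^G(\rho)=\{f\in C^{an}(G,V)\mid
f(yx)=\rho(y)f(x)\ \text{for all } y\in P,\ x\in G\}\,.$$
This is a locally analytic representation under $(gf)(x)=f(xg)$. The Lie algebra
acts by $(\frx f)(x)=\frac{d}{ds}f(x\exp(s\frx))|_{s=0}$, and it preserves every
closed subspace which is invariant under an open subgroup. Any locally analytic
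section of $G\to X$ identifies $W$ topologically with $C^{an}(X,V)$, cf.\
\cite[ch.~4]{Fe}.

We regard the support of $f\in W$ as a closed subset of $X$. For closed
$Y\sub X$, the functions with support in $Y$ form a closed $\frg$-stable
subspace $W(Y)$. For compact open $O\sub X$, multiplication by the
characteristic function $1_O$ is a continuous operator on $W$.
\end{para}

\begin{para}\label{dual} {\it The dual module.}
Suppose that $G$ is compact. Then $W$ is a closed subrepresentation of
$C^{an}(G,K)^{\dim V}$. Hence it is reflexive, and its strong dual is a
coadmissible module over the distribution algebra $D(G,K)$
\cite[Prop.~6.4]{ST2}. Finitely generated submodules of such a module are closed
\cite[Cor.~3.4, Lemma 3.6]{ST2}. If $W$ is topologically irreducible and
$0\ne\lambda\in W'$, then $D(G,K)\lambda$ has zero annihilator in $W$, so it is
dense as well as closed. Thus $W'$ is then a simple $D(G,K)$-module.
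\end{para}

\section{Parabolic induction}

\subsection{Set-up and formulation of the theorem}

\begin{para}\label{setting}
From now on $G$ is the group of $L$-points of a connected reductive group
$\mathbf G$ over $L$, and $P$ is the group of $L$-points of a parabolic subgroup
$\mathbf P$ with Levi factor $\mathbf M$. Their Lie algebras are $\frg$ and
$\frp$. The normalizer of $\frp$ in $G$ is $P$. We fix a maximal split torus
$\mathbf S\sub\mathbf M$ and a cocharacter $z$ of $\mathbf S$ whose weight spaces
$\frg_i\sub\frg$ satisfy
$$\frp=\bigoplus\nolimits_{i\le0}\frg_i\,,\qquad\Lie(\mathbf M)=\frg_0\,.$$
Put $\fru^-=\bigoplus_{i>0}\frg_i$ and $\frz=dz(1)\in\frg_0$, so that
$[\frz,\frx]=i\frx$ for $\frx\in\frg_i$.

Let $(\rho,V)$ be a finite-dimensional locally analytic representation of
$\mathbf M(L)$ over $K$, inflated to $P$. We keep the notation $X$ and $W$ of
\ref{induction} and put
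$$m(\rho)=U(\frg)\otimes_{U(\frp)}V'\,.$$
\end{para}

\begin{thm}\label{main}
Assume that $m(\rho)$ is a simple $U(\frg)$-module.

(i) For every $f\in W$, the closure of $U(\frg)f$ is $W(\supp f)$.

(ii) The $G$-representation $\Ind_P^G(\rho)$ is topologically irreducible.

(iii) For every compact open subgroup $H\sub G$, the $H$-representation
$\Ind_{H\cap P}^H(\rho)$ is topologically irreducible, and its dual is a simple
$D(H,K)$-module.
\end{thm}

Part (ii) is the main result of \cite{OS1}. Part (iii), for special maximal
compact subgroups and for Iwahori subgroups, gives Theorems 3.5.2 (i) and 3.4.12
of that paper. We assume for the rest of this section that $m(\rho)$ is simple.

\subsection{Outline of the argument}

\begin{para}\label{reduction} {\it Reduction to part (i).}
Let $H$ be $G$ or a compact open subgroup. The orbit $Y=P\bksl PH$ is compact and
open in $X$, and restriction to $H$ identifies $W(Y)$ with
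$\Ind_{H\cap P}^H(\rho)$. Let $N\sub W(Y)$ be a closed $H$-invariant subspace
containing some $f\ne0$. The support of $f$ has non-empty interior. Hence $Y$ is
a finite disjoint union of compact open sets $O_i\sub\supp(h_if)$ with
$h_i\in H$. By (i), $N$ contains every $W(O_i)$, so $N=W(Y)$. Together with
\ref{dual}, this gives (ii) and (iii).
\end{para}

\begin{para}\label{forms} {\it Passage to linear forms.}
By the Hahn--Banach theorem \cite[\S 9]{S}, part (i) amounts to the following
statement.

\medskip

$(*)$ {\it If $\lambda\in W'$ vanishes on $U(\frg)f$, then it vanishes on
$W(\supp f)$.}

\medskip

In \ref{verma} we show that the completions $M_n$ of $m(\rho)$ are simple and
that their twists at distant points of $X$ are not isomorphic. In \ref{taylor}
we represent the restriction of $\lambda$ to a small disc by an element of
$M_n$. In \ref{end} we combine the two to prove $(*)$.
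\end{para}

\subsection{Completed Verma modules and their twists}\label{verma}

\begin{para}\label{lattice} {\it Choice of a lattice.}
Let $G_0\sub G$ be the stabilizer of a special point in the apartment of
$\mathbf S$ in the extended Bruhat--Tits building. It is a compact open subgroup,
and we use two facts about it. First, $G=PG_0$ \cite[3.3.2]{Ti}. Second,
$G_0=\mathcal G(\fro_L)$ for a smooth affine $\fro_L$-model $\mathcal G$ of
$\mathbf G$ which contains the split $\fro_L$-torus with generic fibre
$\mathbf S$ \cite[3.4.1, 3.5]{Ti}. In particular $z$ extends to $\mathcal G$, and
the lattice $\Lambda=\Lie(\mathcal G)$ satisfies

\medskip

(a) $[\Lambda,\Lambda]\sub\Lambda$, \ $\Ad(G_0)\Lambda=\Lambda$, \ and \
$\Lambda=\bigoplus_i(\Lambda\cap\frg_i)$.

\medskip

Choose a basis $\frx_1,\ldots,\frx_e$ of $\Lambda$ consisting of homogeneous
elements, the first $d$ of which span $\fru^-$. Choose a basis $v_1,\ldots,v_r$
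of $V$, and let $V'_0$ be the $\fro_K$-span of the dual basis
$\vphi_1,\ldots,\vphi_r$. After multiplying $\Lambda$ and its basis by a power of
$p$, which preserves (a), we also have:

\medskip

(b) $\Lambda\cap\frp$ maps $V_0'$ into itself.

\medskip

(c) $\psi(t)=\exp(-t_d\frx_d)\cdots\exp(-t_1\frx_1)$ is defined for
$t\in\fro_L^d$, and $t\mapsto P\psi(t)$ is a locally analytic isomorphism of
$\fro_L^d$ onto an open subset of $X$.

\medskip

Here (c) follows from the inverse function theorem, as $\frg=\frp\oplus\fru^-$.
\end{para}

\begin{para}\label{modules} {\it The modules $M_n$ and $M_n^g$.}
Fix $n\ge1$, and form $U_n$ and $A_n$ from $\Lambda$ as in \ref{algebras}. We
give $m(\rho)=\bigoplus_jU(\fru^-)\vphi_j$ the norm
$$\Big\|\sum\nolimits_ju_j\vphi_j\Big\|=\max\nolimits_j\|u_j\|\,.$$
By (b) and the Poincar\'e--Birkhoff--Witt theorem, its unit ball is $U_nV_0'$.
The completion $M_n$ is therefore a Banach $A_n$-module generated by
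$\vphi_1,\ldots,\vphi_r$. It has the orthogonal basis $\frx^\alpha\vphi_j$, where
$\alpha\in\bbN_0^d$ and $1\le j\le r$.

For $g\in G_0$ we let $M_n^g$ be the space $M_n$ on which $a\in A_n$ acts as
$\Ad(g)(a)$. One should think of it as the completed Verma module based at the
point $Pg$.
\end{para}

\begin{prop}\label{simple}
The $A_n$-module $M_n$ has no submodules other than $0$ and $M_n$, closed or
not. The same is therefore true of every $M_n^g$.
\end{prop}

\begin{proof}
Let $N\ne0$ be a submodule and $\overline N$ its closure. We first show that
$\overline N\cap m(\rho)\ne0$. Since $m(\rho)$ is simple, $V'$ is a simple
$\frp$-module. The action of $\frp$ on $V'$ factors through $\frg_0$, so it
commutes with that of $\frz$. By Schur's lemma, $\frz$ has irreducible minimal
polynomial on $V'$. Our claim can be checked after a finite extension of $K$, and
changing the basis of $V'$ only replaces the norm by an equivalent one. So, for
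this claim, we may assume that $\frz\vphi_j=\theta_j\vphi_j$ with $\theta_j\in K$.
Then $\frx^\alpha\vphi_j$ is an eigenvector of $\frz$, whose eigenvalue is
$\theta_j$ plus an integer $\ge|\alpha|$. Each eigenvalue thus occurs finitely
often, and all of them lie in the compact set $\bigcup_j(\theta_j+\bbZ_p)$. The
claim follows from Lemma \ref{eigen}.

As $m(\rho)$ is simple, it is contained in $\overline N$. Choose $\nu_j\in N$
with $\|\vphi_j-\nu_j\|<1$ for $1\le j\le r$. Then
$$\nu_j=\vphi_j-\sum\nolimits_ka_{jk}\vphi_k
\qquad\text{with } a_{jk}\in A_n,\ \|a_{jk}\|<1\,.$$
The matrix $1-(a_{jk})$ is invertible over $A_n$, by the geometric series. Hence
$N$ contains all the $\vphi_j$, and $N=M_n$.
\end{proof}

\begin{lemma}\label{estimate}
Let $\fry\in\Lambda$.

(i) If $\fry\in\frp$, then $\|\fry\mu\|\le\|\mu\|$ for all $\mu\in M_n$.

(ii) If $\fry\notin\frp+p^n\Lambda$, there is $c>1$ such that
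$\|\fry\mu\|=c\,\|\mu\|$ for all $\mu\in M_n$.
\end{lemma}

\begin{proof}
(i) The derivation $[\fry,\cdot\,]$ preserves $p^n\Lambda$, hence $U_n$. For
$u\in U_n$ and $\vphi\in V_0'$ we get
$\fry u\vphi=[\fry,u]\vphi+u(\fry\vphi)\in U_nV_0'$.

(ii) Write $\fry=\fry^-+\fry^+$ with $\fry^-\in\Lambda\cap\fru^-$ and
$\fry^+\in\Lambda\cap\frp$. Then $c=\|\fry^-\|>1$, because
$\fry^-\notin p^n\Lambda$. The norm on $U(\fru^-)$ is multiplicative, so
$\|\fry^-\mu\|=c\,\|\mu\|$. Now apply (i) to $\fry^+$ and use the ultrametric
inequality.
\end{proof}

\begin{prop}\label{separate}
Let $O\sub X$ be compact and open. For all sufficiently large $n$ we have
$\Hom_{A_n}(M_n^g,M_n^{g'})=0$ whenever $g,g'\in G_0$ satisfy $Pg\in O$ and
$Pg'\notin O$.
\end{prop}

\begin{proof}
The quotients $g'g^{-1}$ of such pairs form a compact subset $C\sub G_0$ which
does not meet $P$. The closed sets
$$Z_n=\{\gamma\in G_0\mid\Ad(\gamma)(\Lambda\cap\frp)\sub\frp+p^n\Lambda\}$$
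decrease with $n$. Their intersection normalizes $\frp$, so it lies in $P$. Hence
$C\cap Z_n=\emptyset$ for large $n$.

For such $n$, let $\phi:M_n^g\to M_n^{g'}$ be $A_n$-linear. There is
$\fry\in\Lambda\cap\frp$ such that $\fry'=\Ad(g'g^{-1})\fry\in\Lambda$ does not
lie in $\frp+p^n\Lambda$. In terms of the untwisted action, we have
$$\phi(\fry^k\vphi_j)=(\fry')^k\phi(\vphi_j)\qquad(k\ge0)\,.$$
The left side stays in the bounded set $\phi(V_0')$. By Lemma \ref{estimate}, the
right side has norm $c^k\|\phi(\vphi_j)\|$ with $c>1$. So $\phi(\vphi_j)=0$ for
all $j$, and $\phi=0$.
\end{proof}

\subsection{Taylor expansions}\label{taylor}

\begin{para}\label{pairing} {\it The pairing.}
The formula $\langle u\vphi,f\rangle=\vphi\big((\dot uf)(1)\big)$, for
$u\in U(\frg)$ and $\vphi\in V'$, defines a pairing $m(\rho)\times W\to K$. It is
well defined because $(\fry f)(1)=\rho(\fry)f(1)$ for $\fry\in\frp$. For
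$g\in G_0$ it satisfies
\begin{equation}\label{equivariance}
\langle\Ad(g)(u)\mu,\,gf\rangle=\langle\mu,\,g\dot uf\rangle\,.
\end{equation}
By the choice of signs and order in $\psi$, the Taylor series at $0$ of
$t\mapsto f(\psi(t)g)$ is
\begin{equation}\label{series}
\sum_{\alpha,j}\langle\frx^\alpha\vphi_j,\,gf\rangle\,
\frac{t^\alpha}{\alpha!}\,v_j\,.
\end{equation}

Let $W_n$ be the space of those $f\in W$ such that, for all $u\in U(\frg)$ and
$g\in G_0$, the function $t\mapsto(uf)(\psi(t)g)$ is given on $p^n\fro_L^d$ by a
single convergent power series. The $W_n$ form an increasing sequence of
$U(\frg)$-submodules.

If $f\in W_n$, the convergence of \eqref{series} shows that the numbers
$\langle p^{n|\alpha|}\frx^\alpha\vphi_j,gf\rangle$ are bounded. So
$\langle\,\cdot\,,gf\rangle$ extends to a continuous linear form on $M_n$, and
\eqref{equivariance} holds for all $\mu\in M_n$. By \eqref{series}, this linear
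form is non-zero if $Pg\in\supp f$.
\end{para}

\begin{lemma}\label{level}
Every $f\in W$ lies in some $W_n$.
\end{lemma}

\begin{proof}
The function $F(t,g)=f(\psi(t)g)$ is locally analytic on $\fro_L^d\times G_0$. By
compactness there are $n$ and finitely many charts $C\cong\fro_L^e$ covering
$G_0$ with the following two properties. The function $F$ is a convergent power
series on each $p^n\fro_L^d\times C$. The coefficients of the left invariant
vector fields $\frx_1,\ldots,\frx_e$ are convergent power series on each $C$.
Replacing $f$ by $\frx_if$ amounts to applying the vector field $\frx_i$ to $F$
in the variable $g$, and this preserves the first property. So the same $n$ works
for all $uf$.
\end{proof}

For $g\in G_0$ we consider the disc
$$B_n(g)=\{P\psi(t)g\mid t\in p^{n+2}\fro_L^d\}\,,$$
a compact open neighbourhood of $Pg$. As $G=PG_0$, every compact set $Y\sub X$ is
covered by finitely many disjoint compact open sets $O_i\sub B_n(g_i)$ with
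$g_i\in G_0$ and $Pg_i\in Y$. If $Y$ is open, we can take $O_i\sub Y$.

\begin{lemma}\label{represent}
Let $\lambda\in W'$, let $g\in G_0$, and let $O\sub B_n(g)$ be compact and open.
Then there is $\mu\in M_n$ such that
$$\lambda(1_O\cdot\dot uf)=\langle\Ad(g)(u)\mu,\,gf\rangle
\qquad\text{for all } f\in W_n,\ u\in U(\frg)\,.$$
\end{lemma}

\begin{proof}
For a $V$-valued convergent power series $F$ on $p^{n+2}\fro_L^d$, let
$\iota(F)\in W(O)$ be the function with value $F(t)$ at $\psi(t)g$ whenever
$P\psi(t)g\in O$. By \ref{induction}, $\iota$ is continuous for the Gauss norm.
Hence there is a constant $R$ with
$|\lambda(\iota(t^\alpha v_j))|\le R\,p^{-(n+2)|\alpha|}$. Since
$|\alpha!|\ge p^{-|\alpha|}$ and $\|\frx^\alpha\vphi_j\|=p^{n|\alpha|}$, the terms
of the series
$$\mu=\sum_{\alpha,j}\frac{\lambda(\iota(t^\alpha v_j))}{\alpha!}\,
\frx^\alpha\vphi_j$$
have norm at most $R\,p^{-|\alpha|}$. So $\mu\in M_n$. Applying
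$\lambda\circ\iota$ to \eqref{series} gives $\lambda(1_Of)=\langle\mu,gf\rangle$
for $f\in W_n$. Now replace $f$ by $\dot uf$ and use \eqref{equivariance}.
\end{proof}

\subsection{Proof of the theorem}\label{end}

Fix $f\in W$ and a form $\lambda\in W'$ which vanishes on $U(\frg)f$. We first
show that this vanishing survives restriction to any compact open set.

\begin{prop}\label{cutoff}
We have $\lambda(1_O\cdot uf)=0$ for every compact open $O\sub X$ and every
$u\in U(\frg)$.
\end{prop}

\begin{proof}
Take $n$ so large that $f\in W_n$ and that Proposition \ref{separate} applies to
$O$. Choose finite partitions
$$O=\coprod\nolimits_{i\in I}O_i\,,\qquad
X\setminus O=\coprod\nolimits_{i\in J}O_i$$
into compact open sets $O_i\sub B_n(g_i)$, with $Pg_i\in O$ for $i\in I$ and
$Pg_i\notin O$ for $i\in J$. Let $\mu_i\in M_n$ be attached to
$(\lambda,g_i,O_i)$ by Lemma \ref{represent}. These form an element
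$\mu=\mu_I+\mu_J$ of the $A_n$-module
$$E_I\oplus E_J\,,\qquad E_I=\bigoplus\nolimits_{i\in I}M_n^{g_i}\,,\quad
E_J=\bigoplus\nolimits_{i\in J}M_n^{g_i}\,.$$
On this module consider the continuous linear form
$\ell((\nu_i)_i)=\sum_i\langle\nu_i,g_if\rangle$. For $u\in U(\frg)$, Lemma
\ref{represent} gives
$$\ell(u\mu_I)=\lambda(1_O\cdot\dot uf)\,,\qquad
\ell(u\mu)=\lambda(\dot uf)=0\,.$$
By continuity, $\ell$ vanishes on $A_n\mu$.

By Propositions \ref{simple} and \ref{separate}, $E_I$ and $E_J$ are semisimple
and have no simple constituent in common. Every submodule of $E_I\oplus E_J$ is
therefore the sum of its intersections with $E_I$ and $E_J$. In particular
$\mu_I\in A_n\mu$, and so $\ell(u\mu_I)=0$ for all $u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \ref{reduction} and \ref{forms}, it remains to show that $\lambda(f')=0$ for
$f'\in W(\supp f)$. Choose $n$ such that $W_n$ contains both $f$ and $f'$. Cover
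$\supp f$ by finitely many disjoint compact open sets $O_i\sub B_n(g_i)$ with
$Pg_i\in\supp f$. Let $\mu_i\in M_n^{g_i}$ be attached to $(\lambda,g_i,O_i)$ by
Lemma \ref{represent}.

By Proposition \ref{cutoff}, the continuous linear form
$\langle\,\cdot\,,g_if\rangle$ vanishes on $U(\frg)\mu_i$, hence on $A_n\mu_i$.
This form is non-zero by \ref{pairing}, so $A_n\mu_i$ is a proper submodule.
Proposition \ref{simple} now gives $\mu_i=0$. Therefore
$$\lambda(f')=\sum\nolimits_i\lambda(1_{O_i}f')
=\sum\nolimits_i\langle\mu_i,g_if'\rangle=0\,.\qedhere$$
\end{proof}

\section{An example}

Let $G=\GL_2(L)$, let $P$ be the group of upper triangular matrices, and let
$\rho=\chi_1\otimes\chi_2$ be a locally analytic character of the diagonal torus.
Put $c=\chi_2'(1)-\chi_1'(1)\in K$. As an $\mathfrak{sl}_2$-module, $m(\rho)$ is
the Verma module of highest weight $c$. It is simple if and only if
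$c\notin\bbN_0$.

Let $O\sub X$ be the image of the matrices
$\left(\begin{smallmatrix}1&0\\x&1\end{smallmatrix}\right)$ with $x\in\fro_L$.
Evaluation at these matrices identifies $W(O)$ with $C^{an}(\fro_L,K)$. The two
standard nilpotent elements of $\frg$ act by
$$\frac{d}{dx}\qquad\text{and}\qquad cx-x^2\frac{d}{dx}\,,$$
and the diagonal elements preserve each line $Kx^k$. Let $f\in W(O)$ correspond
to the constant function $1$.

If $c\notin\bbN_0$, then $U(\frg)f=K[x]$. Theorem \ref{main} (i) then says that
the polynomials are dense in $C^{an}(\fro_L,K)$, a fact known from \cite{Am} and
\cite{ST3} and not used above. If $c\in\bbN_0$, then $U(\frg)f$ has dimension
$c+1$, and the conclusion of (i) fails. For this group, the hypothesis of
Theorem \ref{main} is thus also necessary for (i).

\end{document}
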